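\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\cu}{\nabla\times}
\newcommand{\pa}{\partial}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

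\begin{document}

\title[Combined limits of the NSF-P1 model with general data]
{The combined non-equilibrium diffusion and low Mach number limits of the
Navier--Stokes--Fourier--P1 model with fully general initial data and arbitrary scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier--Stokes--Fourier--P1 model in $\R^3$ at Mach number $\e$,
with heat conduction and large temperature variations. For the scattering intensity
$\e^{-\delta}$, $0<\delta\le2$, Li and Zhang justified the singular limit on a short time
interval, assuming compatibility conditions on the radiation data and pointwise decay of
the initial temperature. We remove these restrictions. Our estimates hold for fully
general data and are uniform in the scattering intensity, which need not be related to
$\e$. The solutions stay bounded and converge on exactly those time intervals on which the
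limit system is solvable. An unprepared radiation flux leaves a trace in the limit: under
strong scattering, its solenoidal part is added to the initial momentum of the gas. The
main tool is a frequency-dependent splitting of the radiative force into a pressure
gradient and an impulse that is uniformly integrable in time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
The Navier--Stokes--Fourier--P1 (NSF-P1) model describes a viscous, heat-conducting
perfect gas that exchanges energy and momentum with a gray, nearly isotropic radiation
field \cite{P}. In the scaling of Li and Zhang \cite{LZ}, to whom we refer for the
derivation, it reads
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\rho(\pa_tu+u\cdot\nabla u)+\e^{-2}\nabla P=\dv\Psi(u)+\sigma I_1,\\
&\rho(\pa_t\Theta+u\cdot\nabla\Theta)+P\dv u
  =\kappa\Delta\Theta+\e^2\Psi(u):\nabla u+\e(I_0-\Theta^4)-\e^2\sigma I_1\cdot u,\\
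&\pa_tI_0+\e^{-1}\dv I_1=\Theta^4-I_0,\\
&\pa_tI_1+(3\e)^{-1}\nabla I_0=-\sigma I_1 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the temperature $\Theta$, the
radiation energy $I_0$ and the radiation flux $I_1$. The pressure is $P=\rho\Theta$, and
$\Psi(u)=\mu(\nabla u+\nabla u^\top)+\lambda(\dv u)\mathbb I_3$. The constants $\mu>0$,
$\lambda\ge-2\mu/3$ and $\kappa>0$ are fixed. The Mach number is $\e\in(0,1]$, and
$\sigma-1\ge0$ is the scattering intensity. In \cite{LZ} one has $\sigma=1+\e^{-\delta}$
with $\delta\in[0,2]$, and $\delta=2$ is the non-equilibrium diffusion regime. Here
$\sigma\ge1$ is arbitrary. We write
\[
P=e^{\e p},\qquad \Theta=e^{\theta},
\]
fix $\theta_c\in\R$, put $I_c=e^{4\theta_c}$ and $\rho_c=e^{-\theta_c}$, and prescribe
\begin{equation}\label{data}
(p,u,\theta,I_0,I_1)|_{t=0}=(p_0,u_0,\theta_0,I_{00},I_{10})\quad\text{in }\R^3 .
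\end{equation}

\subsection{Previous results on singular limits}
Without radiation, the low Mach number limit for general data and large temperature
variations is due to M\'etivier and Schochet \cite{MS} for the Euler equations and to
Alazard \cite{A} for the full Navier--Stokes equations; see also \cite{JJLX}. Their
convergence theorems assume pointwise decay of the initial entropy or temperature.

With radiation, the low Mach number limit for constant or slightly varying temperature was
studied in \cite{DN,DD2,FLN}. At fixed Mach number, Danchin and Ducomet \cite{DD1} treated
the diffusive limits of the barotropic P1 model for small data. More recently, Ju, Li and
Zhang \cite{JLZ} treated the non-equilibrium diffusion limit of an Euler radiation model
with an initial layer. The two limits were combined by Jiang, Ju and Liao \cite{JJL} for
the Euler--P1 model with well-prepared data.

To our knowledge, the strongest result on the combined limit for \eqref{model} is that of
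Li and Zhang \cite[Theorems 1.1--1.3]{LZ}. For $s\ge4$ and $\delta\in(0,2]$, they obtain
uniform estimates on a short time interval if the norm $\cM_1(0)$ defined below is bounded
and, in addition,
\begin{equation}\label{compat}
\e^{k-1}\pa_t^k(I_0,I_1)|_{t=0}\ \text{ is bounded in }H^{s+1-k},\qquad 1\le k\le s+1 .
\end{equation}
Already for $k=1$, this requires $\dv I_{10}=O(\e)$ and
$\nabla I_{00}+3\e\sigma I_{10}=O(\e)$. They dispense with \eqref{compat} only for
$\delta=0$. For the convergence they also assume pointwise decay of $\theta_0-\theta_c$
and $\nabla\theta_0$, and that $p_0+(I_{00}-I_c)/3\to0$.

\subsection{Our results}
Throughout the paper $s\ge2$ is an integer, and $\|\cdot\|_l$ is the norm of $H^l(\R^3)$.
A solution on $[0,T]$ is one with $(p,u,\theta-\theta_c,I_0-I_c,I_1)\in C([0,T];H^{s+1})$
and $(u,\theta-\theta_c)\in L^2(0,T;H^{s+2})$. Define
\begin{align*}
\cM_1(t)&=\|(p,u)(t)\|_s+\|(\e p,\e u,\theta-\theta_c,I_0-I_c,I_1)(t)\|_{s+1},\\
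\cM_2(t)&=\|\nabla(p,u)(t)\|_s+\|\nabla(\e u,\theta)(t)\|_{s+1},\\
\cM(T)&=\sup_{[0,T]}\cM_1+\Big(\int_0^T\cM_2^2+\sigma\|I_1\|_{s+1}^2\dd t\Big)^{1/2},
\end{align*}
with $\cM(T)=\infty$ if there is no solution on $[0,T]$. The first result is uniform
existence.

\begin{theorem}\label{T1}
For every $M_0>0$ there are positive constants $\e_0,T_0,M_1$, depending only on
$M_0,s,\theta_c,\mu,\lambda,\kappa$, with the following property. If $\e\in(0,\e_0]$,
$\sigma\in[1,\infty)$ and
\begin{equation}\label{M0}
\cM_1(0)\le M_0,
\end{equation}
then \eqref{model}--\eqref{data} has a unique solution on $[0,T_0]$, and $\cM(T_0)\le M_1$.
\end{theorem}

\begin{remark}
Condition \eqref{M0} is the fully general data condition that is allowed in \cite{LZ} for
$\delta=0$. Theorem \ref{T1} allows it for every $\delta\ge0$. The norms of \cite{LZ} also
contain weighted time derivatives. These cannot be bounded under \eqref{M0} alone, since
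$\e\pa_tI_1|_{t=0}=-\frac13\nabla I_{00}-\e\sigma I_{10}$ is in general unbounded for
$\delta>1$.
\end{remark}

Now let $\e\to0$, let $\sigma=\sigma_\e$, and consider data that satisfy \eqref{M0} and
\begin{equation}\label{dataconv}
(u_0^\e-\bar u_0,\ \theta_0^\e-\bar\theta_0,\ I_{00}^\e-\bar I_{00},\ I_{10}^\e-\bar I_{10})
\to0\quad\text{in }L^2(\R^3).
\end{equation}
Suppose that
\begin{equation}\label{param}
\sigma_\e\to\bar\sigma\in[1,\infty],\qquad \frac1{3\e^2\sigma_\e}\to d\in[0,\infty],
\end{equation}
which is always true along a subsequence. Let $\PP$ be the Leray projector and
$\QQ=\mathrm{Id}-\PP$. Put
\[
\bar I_1(t)=e^{-\bar\sigma t}\,\PP\bar I_{10}\quad\text{if }\bar\sigma<\infty,\qquad
\bar I_1=0\quad\text{if }\bar\sigma=\infty .
\]
The limit problem, in which $\bar\Theta=1/\bar\rho=e^{\bar\theta}$, is
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&2\dv\bar u=\kappa\Delta\bar\Theta,\qquad \pa_t\bar\rho+\dv(\bar\rho\bar u)=0,\\
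&\pa_t(\bar\rho\bar u+\bar I_1)+\dv(\bar\rho\bar u\otimes\bar u)+\nabla\Pi=\dv\Psi(\bar u),\\
&\bar\theta|_{t=0}=\bar\theta_0,\qquad
 \PP(\bar\rho\bar u+\bar I_1)|_{t=0}=\PP(e^{-\bar\theta_0}\bar u_0+\bar I_{10}).
\end{aligned}\right.
\end{equation}
Its solutions on $[0,T]$ are sought with $\bar\theta-\theta_c\in L^\infty(0,T;H^{s+1})$ and
$\bar u\in L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1})$. The pressure $\Pi$ is eliminated by
applying $\PP$. Finally, define $\bar I_0=I_c$ if $d=\infty$, and
\begin{equation}\label{limitI}
\pa_t\bar I_0-d\Delta\bar I_0+\bar I_0=\bar\Theta^4,\qquad \bar I_0|_{t=0}=\bar I_{00},
\qquad\text{if }d<\infty .
\end{equation}
In both cases put $\bar p=-(\bar I_0-I_c)/3$.

\begin{theorem}\label{T2}
Assume \eqref{M0}--\eqref{param}. Problem \eqref{limit} has a unique maximal solution, with
lifespan $T^*\in(T_0,\infty]$.
\begin{itemize}
\item[(i)] If $T<T^*$, then $\limsup_{\e\to0}\cM^\e(T)<\infty$, and for all $s'<s$
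\begin{align}
\theta^\e-\bar\theta&\to0&&\text{in }C([0,T];H^{s'+1}(\R^3)),\label{c1}\\
\PP(\rho^\e u^\e+I_1^\e)-\PP(\bar\rho\bar u+\bar I_1)&\to0
 &&\text{in }C([0,T];H^{s'}(\R^3)),\label{c2}\\
(p^\e-\bar p,\ u^\e-\bar u,\ I_0^\e-\bar I_0,\ I_1^\e-\bar I_1)&\to0
 &&\text{in }L^2(0,T;W^{s,4}(\R^3)).\label{c3}
\end{align}
\item[(ii)] If $T^*\le T<\infty$, then $\cM^\e(T)\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
No pointwise decay is assumed, and $p_0^\e$ only has to satisfy \eqref{M0}. The convergence
is global in space, and \eqref{c3} contains the $L^2(0,T;H^{s'}_{\rm loc})$ convergence of
\cite{LZ}. For $\sigma=1+\e^{-\delta}$, the pair $(\bar\sigma,d)$ equals $(2,\infty)$,
$(\infty,\infty)$, $(\infty,\frac13)$ and $(\infty,0)$ for $\delta=0$, $0<\delta<2$,
$\delta=2$ and $\delta>2$, respectively.
\end{remark}

\begin{remark}
If $\bar\sigma=\infty$, then $\bar I_1=0$, but $\bar I_{10}$ remains in the initial
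condition. The gas takes up the momentum $\PP I_{10}$ in a time of order $1/\sigma$. This
effect is absent from \cite{LZ}, because \eqref{compat} forces $\PP\bar I_{10}=0$ when
$\delta>0$. If $\bar\sigma<\infty$, the same transfer appears as the force
$-\pa_t\bar I_1=\bar\sigma\bar I_1$. This force is missing from the limit system stated in
\cite[Theorem 1.3]{LZ}, and it cannot be dropped. For $\bar\theta_0=\theta_c$, $\bar u_0=0$
and a solenoidal $\bar I_{10}\ne0$, the gas does not stay at rest.
\end{remark}

\begin{remark}
If $T^*=\infty$, the lifespans of the solutions of \eqref{model} tend to infinity. We do not
prove that they are infinite for small $\e$, and we give no rate of convergence.
\end{remark}

We comment on the proofs. For general data the force $\sigma I_1$ is not bounded in
$L^1_tL^2_x$, and it cannot be differentiated in time with uniform bounds. Li and Zhang add
the radiation pressure $I_0/3$ to $p$. This leaves the force $-\pa_tI_1$, which they
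control through \eqref{compat}. We add the radiation pressure only at frequencies
$|\xi|\lesssim\e\sigma$, where the radiation is overdamped. At the same frequencies we add
$I_1/6$ to the velocity, which cancels the singular part of $\pa_tI_0$. All the remaining
forces are then bounded in $L^1_tH^{s+1}_x$, uniformly in $\e$ and $\sigma$. This splitting
is the main new ingredient. A frequency-by-frequency analysis of the linearized barotropic
P1 model was carried out in \cite{DD1}.

The fluid is estimated without time derivatives. The variables $(\log\rho,\e u,\theta)$ and
the correction of $u$ by the heat flux go back to Alazard \cite{A}; see also
\cite{JJLX,LZ}. Commuting with powers of the acoustic operator is an idea of \cite{MS},
and the cross term in Lemma \ref{L:cross} is the classical one of Matsumura and Nishida
\cite{MN}. We arrange these estimates so that they are linear in the highest norms, which
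lets us reach $T^*$. As in \cite{MS}, the decay of sound waves rests on the absence of
eigenvalues. We derive the latter from a theorem of Koch and Tataru \cite{KT}, whose
hypothesis in dimension three follows from Sobolev regularity alone. Arguments of RAGE type
and Strichartz estimates were used for low Mach number limits in \cite{F} and \cite{DG}.

\subsection*{Notations}
The norm and inner product of $L^2(\R^3)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. For an
integer $l\ge0$ we take $\la y,z\ra_l=\sum_{|\alpha|\le l}\la\pa^\alpha y,\pa^\alpha z\ra$.
We write $|\cdot|_\infty$ for the norm of $L^\infty(\R^3)$, and $L^rX$ for $L^r(0,T;X)$. We
set $\Dt=\pa_t+u\cdot\nabla$ and $\cA u=\dv\Psi(u)=\mu\Delta u+(\mu+\lambda)\nabla\dv u$;
note that $\mu+\lambda>0$. The positive constants $c$ and $C$ never depend on $\e$ or
$\sigma$.

\medskip
Section \ref{S2} collects the tools. Theorem \ref{T1} is proved in Section \ref{S3}.
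Section \ref{S4} establishes convergence on any interval on which the solutions are
uniformly bounded, and Section \ref{S5} completes the proof of Theorem \ref{T2}.

\section{Preliminaries}\label{S2}

We begin with standard calculus inequalities; see \cite[Chapter 13]{Ta} and
\cite[Chapter 2]{BCD}.

\begin{lemma}\label{L:Moser}
If $l$ is an integer and $|\beta_1|+\dots+|\beta_n|\le l$, then
\begin{equation}\label{Moser}
\|\pa^{\beta_1}z_1\cdots\pa^{\beta_n}z_n\|\le C\sum_i\|z_i\|_l\prod_{j\ne i}|z_j|_\infty .
\end{equation}
If $0\le l\le l'$ are real, $l'>3/2$, and $F$ is smooth, then
$\|yz\|_l\le C\|y\|_{l'}\|z\|_l$ and $\|F(z)-F(0)\|_{l'}\le C(|z|_\infty)\|z\|_{l'}$.
Moreover, $|z|_\infty^2\le C\|z\|_1\|z\|_2$, and vector fields satisfy
$\|\nabla z\|_l\le C(\|\dv z\|_l+\|\cu z\|_l)$.
\end{lemma}

For fixed $\e$ and $\sigma$, system \eqref{model} is symmetric hyperbolic in
$(\rho,I_0,I_1)$ and strongly parabolic in $(u,\Theta)$. Since $s+1\ge3$, Kawashima's local
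existence theorem \cite[Chapter II]{K} applies.

\begin{theorem}\label{T:loc}
For fixed $\e$ and $\sigma$, data with $\cM_1(0)<\infty$ generate a unique local solution.
Its time of existence is bounded below in terms of $\e$, $\sigma$ and $\cM_1(0)$.
\end{theorem}

We also need the case $n=3$ of the main theorem of Koch and Tataru, which covers potentials
in $L^{(n+1)/2}(\R^n)$.

\begin{theorem}[\cite{KT}]\label{T:KT}
If $W\in L^2(\R^3)$ is real, $E>0$, and $z\in H^2(\R^3)$ satisfies $-\Delta z-Wz=Ez$, then
$z=0$.
\end{theorem}

Let $\tau_c=1/\rho_c$. Given $\tau=1/\rho$ with $\inf\tau>0$ and $\tau-\tau_c\in H^3$, we
define, for pairs $U=(\pi,w)$ of a scalar and a vector field,
\begin{equation}\label{B}
\cB U=(2\dv w,\ \tau\nabla\pi),\qquad
(U,U')_\rho=\int_{\R^3}\tfrac12\pi\pi'+\rho\,w\cdot w'\dd x .
\end{equation}
With the domain $\{U\in L^2:\nabla\pi,\ \dv w\in L^2\}$, the operator $\cB$ is skew-adjoint
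for this inner product.

\begin{lemma}\label{L:RAGE}
Let $\Phi=(\varphi,0)$ with $\varphi\in C_c^\infty(\R^3)$, and let
$\eta(L)=L^{-1}\int_{-L}^L|(e^{y\cB}\Phi,\Phi)_\rho|\dd y$. Then $\eta(L)\to0$ as
$L\to\infty$, and for all $U\in L^2$
\[
\frac1L\int_0^L|(e^{-y\cB}U,\Phi)_\rho|\dd y\le\eta(L)^{1/2}(U,U)_\rho^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\cB(\pi,w)=i\omega(\pi,w)$ with $\omega$ real. If $\omega=0$, then $\nabla\pi=0$, so
$\pi=0$. If $\omega\ne0$, then $-2\dv(\tau\nabla\pi)=\omega^2\pi$. Hence
$z=\tau^{1/2}\pi$ belongs to $H^2$ and solves
\[
-\Delta z-Wz=\tfrac12\omega^2\rho_c\,z,\qquad
W=\tfrac12\omega^2(\rho-\rho_c)-\tau^{-1/2}\Delta\tau^{1/2}\in L^2 .
\]
Theorem \ref{T:KT} gives $\pi=0$ again. Thus $\Phi$ is orthogonal to all eigenvectors, and
its spectral measure has no atoms. By Wiener's theorem \cite[Theorem XI.114]{RS}, the
Fourier transform of such a measure tends to zero in quadratic mean, so $\eta(L)\to0$.

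Let $\varsigma(y)$ be the sign of $(e^{-y\cB}U,\Phi)_\rho$, and
$\Phi_L=L^{-1}\int_0^L\varsigma(y)e^{y\cB}\Phi\dd y$. The left side of the inequality is
$(U,\Phi_L)_\rho$, and $(\Phi_L,\Phi_L)_\rho\le\eta(L)$.
\end{proof}

The next lemma allows source terms in the wave equation that tend to zero at an arbitrary
rate.

\begin{lemma}\label{L:disp}
Let $c_1,c_2>0$. Suppose that $(\pi^\e,w^\e)$ is bounded in $C([0,T];H^1)$ and that
\[
S^\e=(\e\pa_t\pi^\e+c_1\dv w^\e,\ \e\pa_tw^\e+c_2\nabla\pi^\e)\to0\quad\text{in }L^1H^{1/2}.
\]
Then $(\pi^\e,\QQ w^\e)\to0$ in $L^2L^4$.
\end{lemma}

\begin{proof}
Strichartz's inequality \cite{S} states that
$\|e^{it\sqrt{-\Delta}}z\|_{L^4(\R\times\R^3)}\le C\|z\|_{1/2}$. Let $\mathcal I\subset[0,T]$
be an interval of length at most $\e L$. Rescaling time and using Duhamel's formula and
H\"older's inequality, we get
\[
\int_{\mathcal I}\|(\pi^\e,\QQ w^\e)\|_{L^4}\dd t
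\le C(\e L)^{3/4}\e^{1/4}\Big(1+\e^{-1}\int_{\mathcal I}\|S^\e\|_{1/2}\dd t\Big).
\]
We sum over at most $1+T/(\e L)$ intervals and obtain
\[
\|(\pi^\e,\QQ w^\e)\|_{L^1L^4}\le C(T+\e L)L^{-1/4}+CL^{3/4}\|S^\e\|_{L^1H^{1/2}} .
\]
Let $\e\to0$ and then $L\to\infty$. The bound in $L^\infty L^4$ upgrades the convergence
from $L^1L^4$ to $L^2L^4$.
\end{proof}

The last lemma will give both the convergence of the velocity and the uniqueness of the
limit.

\begin{lemma}\label{L:stab}
Let $c\le\rho(t,x)\le C$, let $n,z\in L^\infty L^2$ be solenoidal, and let $e\in L^2(0,T)$.
Suppose that
\[
\pa_tn=\mu\Delta z+\PP\dv H,\qquad \|n-\PP(\rho z)\|\le e(t),\qquad \|H\|\le C\|z\|+e(t).
\]
Then $\ddt\|n\|_{-1}^2+c\|z\|^2\le C(\|n\|_{-1}^2+e^2)$.
\end{lemma}

\begin{proof}
Testing with $(1-\Delta)^{-1}n$ gives
$\frac12\ddt\|n\|_{-1}^2\le-\mu\la z,n\ra+C(\|z\|+\|H\|)\|n\|_{-1}$. Now use
$\la z,n\ra\ge\la z,\rho z\ra-e\|z\|$ and Young's inequality.
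\end{proof}

\section{Uniform estimates}\label{S3}

We use the variables
\begin{gather*}
\vartheta=\theta-\theta_c,\qquad \varrho=\log(\rho/\rho_c)=\e p-\vartheta,\qquad
\hat u=\e u,\qquad V=(\varrho,\hat u,\vartheta),\\
\tau=1/\rho,\qquad J=I_0-I_c,\qquad K=I_1,\qquad r=\Theta^4-I_0,
\end{gather*}
and the control quantity
\[
\cN(T)=\sup_{[0,T]}\|V\|_{s+3/4}+\int_0^T\|(p,u)\|_{W^{1,\infty}}^2\dd t .
\]
Both theorems rest on the following a priori estimate.

\begin{prop}\label{P:apriori}
For every $N\ge1$ there is $\Gamma(N)<\infty$ with the following property. For all
$\e\in(0,1]$ and $\sigma\ge1$, a solution on $[0,T]$ with $T\le N$, $\cM_1(0)\le N$ and
$\cN(T)\le N$ satisfies $\cM(T)\le\Gamma(N)$.
\end{prop}

We first split the radiative force. Let $z^\flat$ be obtained from $z$ by restricting its
Fourier transform to $\{|\xi|\le\sqrt3\,\e\sigma/4\}$, and put
\[
f=\sigma(K-K^\flat)-\pa_tK^\flat .
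\]
The low-frequency part of the last equation of \eqref{model} gives
\begin{equation}\label{split}
\sigma K=-\frac1{3\e}\nabla J^\flat+f .
\end{equation}

\begin{lemma}\label{L:force}
There is an absolute constant $C_*$ such that, for $0\le l\le s+1$,
\[
\int_0^t\|(f,\pa_tK^\flat)\|_l\dd t'\le C_*\Big(\|(J,K)(0)\|_l+\int_0^t\|r\|_l\dd t'\Big).
\]
\end{lemma}

\begin{proof}
The solenoidal part is explicit: $\PP K=e^{-\sigma t}\PP K(0)$. For the rest, let
$j_0=\widehat J$ and $j_1=\sqrt3\,i\,\xi\cdot\widehat K/|\xi|$. Then
\begin{equation}\label{ode}
\pa_t\binom{j_0}{j_1}=-\sigma M_a\binom{j_0}{j_1}+\binom{\widehat r}{0},\qquad
M_a=\begin{pmatrix}0&a\\-a&1\end{pmatrix},\qquad a=\frac{|\xi|}{\sqrt3\,\e\sigma}.
\end{equation}

Let $a>1/4$. The quantity $E=|j|^2-(8a)^{-1}\mathrm{Re}(j_0\overline{j_1})$ lies between
$\frac34|j|^2$ and $\frac54|j|^2$. Along $j'=-M_aj$ it satisfies
\[
E'=-\tfrac{15}8|j_1|^2-\tfrac18|j_0|^2+\tfrac1{8a}\mathrm{Re}(j_0\overline{j_1})
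\le-\tfrac1{16}|j|^2 .
\]
Therefore
\begin{equation}\label{high}
|e^{-tM_a}|\le Ce^{-ct}\qquad(a>1/4).
\end{equation}

Let $a\le1/4$. The eigenvalues $\lambda_\pm=\frac12(1\pm\sqrt{1-4a^2})$ satisfy
$\lambda_+\in[\frac12,1]$ and $\lambda_-=a^2/\lambda_+$, and
\begin{equation}\label{low}
e^{-tM_a}=e^{-\lambda_-t}\Pi_a+e^{-\lambda_+t}(\mathrm{Id}-\Pi_a),\qquad
\Pi_a=\frac1{\sqrt{1-4a^2}}\begin{pmatrix}\lambda_+&-a\\a&-\lambda_-\end{pmatrix}.
\end{equation}
The second row of $\Pi_a$ is $O(a)$. So the second row of $M_ae^{-tM_a}$ is bounded by
\[
C(a^3e^{-a^2t}+e^{-t/2})\le C(1+t)^{-3/2}.
\]

The source in \eqref{ode} has no second component, so $\pa_tj_1$ is the second component of
$-\sigma M_aj$. Put $\psi(t)=\sigma(1+\sigma t)^{-3/2}$. Duhamel's formula bounds
$\sigma|\widehat K|$ for $a>1/4$, and $|\pa_t\widehat K|$ for $a\le1/4$, by
\[
C\psi(t)|(\widehat J,\widehat K)(0,\xi)|+C\int_0^t\psi(t-t')|\widehat r(t',\xi)|\dd t' .
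\]
The kernel $\psi$ does not depend on $\xi$, and $\int_0^\infty\psi=2$. The lemma follows from
Plancherel's theorem and Minkowski's inequality.
\end{proof}

Until the end of the proof of Proposition \ref{P:apriori}, we assume its hypotheses and let
the constants depend on $N$. The energy identities below are valid in our class of
solutions, by Friedrichs' commutator lemma for $\varrho$ and by the $H^{-1}$--$H^1$ duality
for the other fluid unknowns. Put
\begin{gather*}
Y=1+\cM_1,\qquad D=\cM_2,\qquad g=1+\|(p,u)\|_{W^{1,\infty}},\\
\phi=\|(f,\pa_tK^\flat)\|_{s+1}+Y\|(f,\pa_tK^\flat)\|_s,\qquad
\cR=g^2Y^2+gYD+\phi Y .
\end{gather*}
Since $s+3/4>5/2$, we have $\|V\|_{W^{1,\infty}}\le C$.

We call any smooth function $b$ of $(\varrho,\vartheta)$ a \emph{coefficient}. Examples are
$\rho$, $\tau$, $\Theta$ and $P$. By Lemma \ref{L:Moser},
\begin{equation}\label{coef}
\begin{gathered}
\|b\|_{W^{1,\infty}}+\|\nabla b\|_{s-1/4}\le C,\qquad \|\nabla b\|_s\le CY,\\
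\|bz\|_l\le C\|z\|_l\quad(0\le l\le s),\qquad \|bz\|_{s+1}\le C(\|z\|_{s+1}+Y|z|_\infty).
\end{gathered}
\end{equation}
A \emph{lower-order term in $z$} is a finite sum of products
$b_0\,\pa^{\beta_1}b_1\cdots\pa^{\beta_n}b_n\,\pa^\gamma z$ of total order at most $s+1$,
in which $n\ge1$ and every $|\beta_i|\ge1$. Applying \eqref{Moser} to
$\nabla b_1,\dots,\nabla b_n,z$, we see that every such term $R$ satisfies
\begin{equation}\label{lot}
\|R\|\le C(\|z\|_s+Y|z|_\infty).
\end{equation}

For $0\le l\le s+1$, the radiation equations give
\begin{equation}\label{rad}
\ddt\big(\|J\|_l^2+3\|K\|_l^2\big)+6\sigma\|K\|_l^2=2\la r,J\ra_l\le2\|\Theta^4-I_c\|_l\|J\|_l .
\end{equation}
We take $l=s+3/4$ and then use Lemma \ref{L:force}. This yields
\begin{equation}\label{rad2}
\|(J,K,r)\|_{s+3/4}\le C,\qquad \|r\|_{s+1}\le CY,\qquad
\int_0^T\|(f,\pa_tK^\flat)\|_s\dd t\le C .
\end{equation}
By \eqref{split}, the right side of the third equation of \eqref{model} is
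$\kappa\Delta\Theta+\e h$, where
\[
h=h_1-\hat u\cdot f,\qquad h_1=\Psi(\hat u):\nabla u-r+\tfrac13u\cdot\nabla J^\flat .
\]
From Lemma \ref{L:Moser}, \eqref{coef} and \eqref{rad2} we obtain, for any coefficient $b$,
\begin{equation}\label{h}
\|h_1\|_{s-1}\le CgY,\quad \|\e h_1\|_s\le CY,\quad |\e h_1|_\infty\le C,\quad
\|bf\|_{s+1}+\|b\hat u\cdot f\|_{s+1}\le C\phi .
\end{equation}

We now estimate the derivatives of order $s+1$.

\begin{lemma}\label{L:V}
Let $D_1=\|\nabla(\hat u,\vartheta)\|_{s+1}$ and
\[
\cE_1=1+\|J\|_{s+1}^2+3\|K\|_{s+1}^2+\sum_{|\alpha|\le s+1}\int_{\R^3}
|\pa^\alpha\varrho|^2+\Theta^{-1}|\pa^\alpha\hat u|^2+|\pa^\alpha\vartheta|^2\dd x .
\]
Then $\ddt\cE_1+c(D_1^2+\sigma\|K\|_{s+1}^2)\le C\cR$.
\end{lemma}

\begin{proof}
The radiation part follows from \eqref{rad}. The fluid equations read
\begin{equation}\label{Veq}
\left\{
\begin{aligned}
&\Dt\varrho+\dv u=0,\\
&\Dt\hat u+\Theta\nabla p=\tau\cA\hat u-\tfrac13\tau\nabla J^\flat+\e\tau f,\\
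&\Dt\vartheta+\dv u=\kappa\tau\Delta\vartheta+\kappa\tau|\nabla\vartheta|^2
  +\e P^{-1}h_1-\e P^{-1}\hat u\cdot f .
\end{aligned}\right.
\end{equation}
Apply $\pa^\alpha$ with $|\alpha|\le s+1$, and test with
$(\pa^\alpha\varrho,\Theta^{-1}\pa^\alpha\hat u,\pa^\alpha\vartheta)$. Since
$\varrho+\vartheta=\e p$, the leading terms cancel:
\[
\la\dv\pa^\alpha u,\pa^\alpha(\varrho+\vartheta)\ra+\la\nabla\pa^\alpha p,\pa^\alpha\hat u\ra=0 .
\]
By \eqref{Moser} and \eqref{lot}, the commutators satisfy
\begin{align*}
\|[\pa^\alpha,u\cdot\nabla]V\|+\|[\pa^\alpha,\Theta]\nabla p\|
&\le C\big(|\nabla u|_\infty Y+\|\nabla u\|_s|\nabla V|_\infty+\|\nabla p\|_s+Y|\nabla p|_\infty\big)\\
&\le C(gY+D).
\end{align*}

Apart from the time derivative of the energy, the terms with $\Dt$ produce $O(gY^2)$ and a
multiple of $\int\Theta^{-1}(\Dt\vartheta)|\pa^\alpha\hat u|^2\dd x$. By \eqref{Veq} and
\eqref{h},
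\[
|\Dt\vartheta-\kappa\tau\Delta\vartheta|_\infty\le C(g+\|f\|_s).
\]
In the part containing $\Delta\vartheta$ we integrate by parts once and use
$|\nabla\vartheta|_\infty\le C$, which gives the bound $CY(Y+D)$. So these terms are at most
$C\cR$.

For the viscous term with $\alpha\ne0$, write $\pa^\alpha=\pa_i\pa^\beta$. Then
\[
\pa^\alpha(\tau\cA\hat u)=\tau\cA\pa^\alpha\hat u+(\pa_i\tau)\cA\pa^\beta\hat u+\pa_iR,
\qquad R=[\pa^\beta,\tau]\cA\hat u .
\]
Here $R$ is a lower-order term in $\nabla\hat u$, so $\|R\|\le CY$. Integration by parts gives
\[
\la\pa^\alpha(\tau\cA\hat u),\Theta^{-1}\pa^\alpha\hat u\ra
\le-c\|\nabla\pa^\alpha\hat u\|^2+CY(Y+D).
\]
This also holds for $\alpha=0$, and the term $\kappa\tau\Delta\vartheta$ is treated in the
same way.

The sources $\tau\nabla J^\flat$, $\tau|\nabla\vartheta|^2$ and $\e P^{-1}h_1$ are bounded by
$CY$ in $H^s$. After one integration by parts they contribute $CY(Y+D)$. The two sources
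containing $f$ contribute $C\phi Y$, by \eqref{h}. Summing over $\alpha$ proves the lemma.
\end{proof}

Next we introduce the equivalent pressure and velocity. With $q=(P-1)/\e$, put
\begin{equation}\label{piw}
\pi=q+\tfrac13J^\flat,\qquad w=u-\tfrac\kappa2\nabla\Theta+\tfrac16K^\flat,\qquad U=(\pi,w).
\end{equation}
The ratio $q/p$ is a positive coefficient, and $\nabla q=P\nabla p$. Also
$\|\nabla^2\Theta\|_s\le C(D_1+Y)$. With $D_2=\|\nabla w\|_s$ and $D_3=\|\nabla\pi\|_s$, we
therefore have
\begin{equation}\label{equiv}
\begin{gathered}
\|U\|_s+\|\e\pi\|_{s+1}\le CY,\qquad \|(q,\pi)\|_{W^{1,\infty}}+|w|_\infty\le Cg,\qquad
\|U\|_{s+1}\le C(D+Y),\\
\|\nabla u\|_s\le C(D_1+D_2+Y),\qquad D\le C(D_1+D_2+D_3+Y).
\end{gathered}
\end{equation}
From \eqref{model} and \eqref{split} we get
\begin{align}
&\Dt q+\tfrac2\e\dv(u-\tfrac\kappa2\nabla\Theta)=-2q\dv u+h,\qquad
 \pa_tJ^\flat+\tfrac1\e\dv K^\flat=r^\flat,\notag\\
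&\Dt u+\tfrac\tau\e\nabla\pi=\tau\cA u+\tau f,\label{ueq}\\
&\Dt\Theta=-\tau P\dv u+\tau(\kappa\Delta\Theta+\e h).\notag
\end{align}
Define $\cV z=\tau\big(\cA z+\frac\kappa2\nabla(P\dv z)\big)$, and let $\cB$ be given by
\eqref{B} with $\tau=\tau(t,\cdot)$. Combining the four equations, we find
\begin{equation}\label{Ueq}
\pa_tU+\e^{-1}\cB U=(F_1+F_2,\ \cV w+G_1+G_2),
\end{equation}
where
\begin{align*}
F_1&=-u\cdot\nabla q-2q\dv u+h_1+\tfrac13r^\flat,\qquad F_2=-\hat u\cdot f,\\
G_1&=\cV(u-w)-u\cdot\nabla u+\tfrac\kappa2P(\dv u)\nabla\tau
 +\tfrac\kappa2\nabla\big(u\cdot\nabla\Theta-\kappa\tau\Delta\Theta-\e\tau h_1\big),\\
G_2&=\tau f+\tfrac16\pa_tK^\flat+\tfrac\kappa2\nabla(\e\tau\hat u\cdot f).
\end{align*}
We use \eqref{Moser}, \eqref{coef}, \eqref{h}, the identity $\e q=P-1$ and the bound
$\|\nabla(u-w)\|_s\le C(D_1+Y)$. They give
\begin{equation}\label{FG}
\begin{gathered}
\|F_1\|_{s-1}\le CgY,\qquad \|\e F_1\|_s\le C(gY+\|\nabla u\|_s),\\
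\|G_1\|_{s-1}\le C(D_1+gY),\qquad \|F_2\|_s+\|G_2\|_s\le C\phi .
\end{gathered}
\end{equation}
We measure $U$ with the symmetric form
\[
\cH(U,U')=\sum_{k=0}^s(\cB^kU,\cB^kU')_\rho+\la\cu(\rho w),\cu(\rho w')\ra_{s-1}.
\]

\begin{lemma}\label{L:form}
For all pairs $U=(\pi,w)\in H^{s+1}$ and $Z\in H^s$, the following hold.
\begin{itemize}
\item[(i)] $\cH(\cB U,U)=0$ and $\cH((\pi,0),(0,w))=0$.
\item[(ii)] $\cH(Z,Z)\ge c\|Z\|_s^2$.
\item[(iii)] $|\cH(Z,U)|\le C\|Z\|_s\|U\|_s$ and
$|\cH(Z,U)|\le C\|Z\|_{s-1}(\|U\|_{s+1}+Y|w|_\infty)$. In particular, $\cH(\cdot,U)$ extends
to $H^{s-1}$.
\item[(iv)] $\cH((0,\cV w),U)\le-c\|\nabla w\|_s^2+C(\|w\|_s+Y|w|_\infty)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\cB$ is skew-symmetric, $\cB$ exchanges the scalar and vector
components, and $\cu(\rho\tau\nabla\pi)=0$.

For (ii), let $Z=(\pi',w')$ and $1\le l\le s$. We have
$\cu w'=\tau\cu(\rho w')-\nabla\varrho\times w'$. Lemma \ref{L:Moser} and \eqref{coef} then
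give
\[
\|Z\|_l\le C\big(\|\cB Z\|_{l-1}+\|\cu(\rho w')\|_{l-1}+\|Z\|_{l-1}\big).
\]
When $Z$ is replaced by $\cB^kZ$ with $k\ge1$, the curl term vanishes. Induction on $l$
proves (ii).

By \eqref{coef}, $\cB$ maps $H^{l+1}$ to $H^l$ with norm at most $C$ for $0\le l\le s$. This
gives the first bound in (iii). For the second, use
$(\cB^kZ,\cB^kU)_\rho=-(\cB^{k-1}Z,\cB^{k+1}U)_\rho$ for $k\ge1$. In the curl term, move one
curl onto $\rho w$ and apply the last inequality of \eqref{coef}.

For (iv), put $W=(0,w)$, $Z=(0,\cV w)$ and $X=\|w\|_s+Y|w|_\infty$. By (i),
$\cH(Z,U)=\cH(Z,W)$. The terms with $k\le s-1$ are at most $C\|w\|_s^2$, by the argument
just used. Since $\cB^2W=(0,2\tau\nabla\dv w)$, we can write
\[
Z=\nu\cB^2W+\big(0,\ \tfrac\kappa2\tau(\dv w)\nabla P-\mu\tau\cu\cu w\big),\qquad
\nu=\mu+\tfrac\lambda2+\tfrac\kappa4P\ge c .
\]
Moreover, $\cB(0,\tau\cu\cu w)=(2\nabla\tau\cdot\cu\cu w,\,0)$. As $s\ge2$, the difference
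$\cB^{s-1}Z-\nu\cB^{s+1}W$ is therefore a lower-order term in $w$. By \eqref{lot},
\[
(\cB^sZ,\cB^sW)_\rho=-(\cB^{s-1}Z,\cB^{s+1}W)_\rho\le-c\|\cB^{s+1}W\|^2+CX^2 .
\]
Part (ii), applied to $\cB W=(2\dv w,0)$, gives $\|\dv w\|_s\le C(\|\cB^{s+1}W\|+\|w\|_s)$.

Finally, $\cu(\rho\cV w)=\mu\Delta\cu w$. For $|\beta|\le s-1$, the difference
$\nabla\pa^\beta\cu(\rho w)-\rho\nabla\pa^\beta\cu w$ is a lower-order term in $w$. Hence
\[
\la\cu(\rho\cV w),\cu(\rho w)\ra_{s-1}\le-c\|\nabla\cu w\|_{s-1}^2+CX^2 .
\]
The div--curl inequality of Lemma \ref{L:Moser} completes the proof.
\end{proof}

\begin{lemma}\label{L:U}
For $U$ as in \eqref{piw}, the energy $\cE_2=\cH(U,U)$ satisfies
$\ddt\cE_2+cD_2^2\le CD_1^2+C\cR$.
\end{lemma}

\begin{proof}
We have $\ddt\cE_2=2\cH(\pa_tU,U)+\dot\cH(U,U)$, where $\dot\cH$ collects the terms in which
$\pa_t$ falls on $\rho$ or $\tau$. The continuity equation gives
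\[
|\pa_t(\rho,\tau)|_\infty\le Cg,\qquad \|\pa_t(\rho,\tau)\|_s\le C(D+gY).
\]
For $k\le s$, the commutator $[\pa_t,\cB^k]U$ is a sum of products of total order $k$. Each
consists of derivatives of $\tau$, one derivative of $\pa_t\tau$ and one derivative of $U$,
where derivatives of order zero are allowed. By \eqref{Moser} and \eqref{equiv},
\[
\|[\pa_t,\cB^k]U\|+\|w\,\pa_t\rho\|_s\le C\big(g\|U\|_s+(D+gY)|U|_\infty\big)\le C(g^2Y+gD).
\]
The derivative of the weight in $(\cdot,\cdot)_\rho$ contributes $CgY^2$. Hence
$|\dot\cH(U,U)|\le C\cR$.

Now insert \eqref{Ueq} in $\cH(\pa_tU,U)$. The singular term vanishes by
Lemma \ref{L:form}(i). By the same lemma, \eqref{equiv} and \eqref{FG},
\begin{align*}
\cH((0,\cV w),U)&\le-cD_2^2+Cg^2Y^2,\\
|\cH((0,G_1),U)|=|\cH((0,G_1),(0,w))|&\le C(D_1+gY)(D_2+gY),\\
|\cH((F_1,0),U)|+|\cH((F_2,G_2),U)|&\le CgY(D+gY)+C\phi Y .
\end{align*}
The lemma follows from Young's inequality.
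\end{proof}

It remains to recover the dissipation of the pressure.

\begin{lemma}\label{L:cross}
The quantity $\cE_3=\la\hat u,\nabla\pi\ra_s$ satisfies
$\ddt\cE_3+cD_3^2\le C(D_1^2+D_2^2)+C\cR$.
\end{lemma}

\begin{proof}
By \eqref{ueq} and \eqref{Ueq},
\begin{align*}
\ddt\cE_3={}&-\la\tau\nabla\pi,\nabla\pi\ra_s+\la\tau\cA\hat u-u\cdot\nabla\hat u,\nabla\pi\ra_s
 +\la\tau f,\e\nabla\pi\ra_s\\
&+\la\dv u,\ 2\dv w-\e F_1\ra_s-\la\dv\hat u,F_2\ra_s .
\end{align*}
For $|\alpha|\le s$, \eqref{lot} gives $\|[\pa^\alpha,\tau]\nabla\pi\|\le CgY$. So the first
term is at most $-cD_3^2+Cg^2Y^2$. The second is at most $C(D_1+gY)D_3$. By \eqref{equiv}
and \eqref{FG}, the third and fifth are at most $C\phi Y$, and the fourth is at most
$C(D_1+D_2+gY)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:apriori}]
By \eqref{piw} and Lemma \ref{L:form}, $\cE_1+\cE_2$ is comparable to $Y^2$. Also
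$|\cE_3|=|\la u,\e\nabla\pi\ra_s|\le CY^2$. Put $\cE=A^2\cE_1+A\cE_2+\cE_3$, with $A=A(N)$
large. Then $\cE$ is comparable to $Y^2$, and Lemmas \ref{L:V}, \ref{L:U} and \ref{L:cross}
together with \eqref{equiv} give
\[
\ddt\cE+c(D^2+\sigma\|K\|_{s+1}^2)\le C\cR .
\]
We absorb the term $gYD$ of $\cR$ and obtain
\begin{equation}\label{final}
\ddt\cE+c(D^2+\sigma\|K\|_{s+1}^2)\le C\gamma(t)\cE+C\|(f,\pa_tK^\flat)\|_{s+1}\cE^{1/2},
\end{equation}
where $\gamma=g^2+\|(f,\pa_tK^\flat)\|_s$. The hypothesis $\cN(T)\le N$ and \eqref{rad2} give
$\int_0^T\gamma\le C$. By Lemma \ref{L:force} and \eqref{rad2},
\[
\int_0^t\|(f,\pa_tK^\flat)\|_{s+1}\dd t'\le C+C\int_0^t\cE^{1/2}\dd t' .
\]
Dividing \eqref{final} by $\cE^{1/2}$ and integrating, we get
$\cE^{1/2}(t)\le C+C\int_0^t(1+\gamma)\cE^{1/2}\dd t'$. Gronwall's inequality bounds $\cE$.
Integration of \eqref{final} then bounds the dissipation.
\end{proof}

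\begin{proof}[Proof of Theorem \ref{T1}]
Choose $N\ge1+M_0$ so large that \eqref{M0} implies $\|V(0)\|_{s+3/4}\le N/4$. Suppose that
the solution exists on $[0,T]$, with $T\le1$ and $\cN(T)\le N$. Then $\cM(T)\le\Gamma(N)$.
Consequently $\|\pa_t\varrho\|\le C$ and $\|\e(p,u)\|\le C\e$, so that
$\|V(t)-V(0)\|\le C(T+\e)$. Interpolation with the $H^{s+1}$ bound, and Lemma \ref{L:Moser},
give
\[
\cN(T)\le\frac N4+C(T+\e)^{1/(4s+4)}+C\int_0^TY(Y+D)\dd t
\le\frac N4+C(T+\e)^{1/(4s+4)}+C\sqrt T ,
\]
where $C$ depends only on $N$. Choose $T_0\le1$ and $\e_0\le1$ so that the right side is at
most $N/2$ for $T\le T_0$ and $\e\le\e_0$. The continuity of $\cN$ and Theorem \ref{T:loc}
show that the solution exists on $[0,T_0]$, with $\cM(T_0)\le M_1:=\Gamma(N)$.
\end{proof}

\section{Convergence}\label{S4}

This section is devoted to the following statement.

\begin{prop}\label{P:conv}
Assume \eqref{M0}--\eqref{param}, and suppose that $\cM^\e(T)$ is bounded along a sequence
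$\e\to0$. Then \eqref{limit} has a solution on $[0,T]$, and \eqref{c1}--\eqref{c3} hold along
this sequence.
\end{prop}

Under these assumptions $\cN^\e(T)$ is bounded, so all the estimates of Section \ref{S3}
hold with uniform constants. In particular, $h^\e$ is bounded in $L^1L^2$, and by \eqref{FG}
\begin{equation}\label{Z}
Z^\e:=\pa_tU^\e+\e^{-1}\cB U^\e\quad\text{is bounded in }L^1H^1 .
\end{equation}
We first treat the temperature.

\begin{lemma}\label{L:temp}
There is $\bar\vartheta=\bar\theta-\theta_c\in L^\infty H^{s+1}$ such that, along a
subsequence, $V^\e\to(-\bar\vartheta,0,\bar\vartheta)$ in $C([0,T];H^{s'+1})$ for all $s'<s$.
\end{lemma}

\begin{proof}
Since $\pa_t\varrho^\e$ is bounded in $L^\infty L^2$, a subsequence of $\varrho^\e$ converges
in $C([0,T];L^2_{\rm loc})$. To control the tails, let
$S=\vartheta-\varrho=2\vartheta-\e p$. By \eqref{Veq},
\[
\Dt S=P^{-1}(\kappa\Delta\Theta+\e h)=\kappa\Delta\Theta+O(\e)\quad\text{in }L^1L^2 .
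\]
Let $0\le\zeta\le1$ vanish for $|x|\le R$, equal $1$ for $|x|\ge2R$, and satisfy
$|\nabla\zeta|\le C/R$. Then
\[
\la\Delta\Theta,\zeta^2S\ra\le-2\int_{\R^3}\Theta\zeta^2|\nabla\vartheta|^2\dd x+C(R^{-1}+\e).
\]
Test the equation for $S$ with $\zeta^2S$. Since $\dv u$ is bounded in $L^1L^\infty$,
Gronwall's inequality gives
\[
\sup_{[0,T]}\|\zeta S\|^2\le C\big(\|\zeta S(0)\|^2+R^{-1}+\e\big).
\]
By \eqref{dataconv}, $S^\e(0)$ converges in $L^2$. Also $2\varrho=\e p-S$. So the tails of
$\varrho^\e$ are uniformly small, and $\varrho^\e$ converges in $C([0,T];L^2)$. We conclude by
using $\e(p^\e,u^\e)\to0$ in $L^\infty L^2$ and interpolating.
\end{proof}

We work along this subsequence and define $\bar\rho$, $\bar\Theta$, $\bar I_0$, $\bar p$ from
$\bar\theta$ as in the introduction. Put $\bar\tau=\bar\Theta$ and $\bar J=\bar I_0-I_c$. Then
$\tau^\e\to\bar\tau$ uniformly on $[0,T]\times\R^3$, and $\bar\tau-\tau_c\in C([0,T];H^2)$.

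\begin{lemma}\label{L:radconv}
In $L^2L^4$ we have $J^\e\to\bar J$, $(J^\e)^\flat\to\bar J$, $K^\e\to\bar I_1$ and
$(K^\e)^\flat\to0$. Moreover, $\PP K^\e\to\bar I_1$ in $L^2L^2$.
\end{lemma}

\begin{proof}
The last claim follows from $\PP K^\e=e^{-\sigma_\e t}\PP I_{10}^\e$. All the sequences are
bounded in $L^\infty H^{s+1}$, so convergence in $L^2L^2$ implies convergence in $L^2L^4$.

Let $\bar\sigma<\infty$. Then $d=\infty$ and $\bar J=0$. Lemma \ref{L:disp}, applied to the
last two equations of \eqref{model}, gives $(J^\e,\QQ K^\e)\to0$ in $L^2L^4$. Bernstein's
inequality $\|z^\flat\|_{L^4}\le C(\e\sigma)^{3/4}\|z\|$ handles the low-frequency parts.

Let $\bar\sigma=\infty$. The bound on $\sigma\int_0^T\|K\|_{s+1}^2\dd t$ shows that $K^\e$ and
$(K^\e)^\flat$ tend to zero. Fix $\xi\ne0$ and $t>0$. In \eqref{ode} we have
$\sigma a^2\to d|\xi|^2$. If $d<\infty$, then $a\to0$, and \eqref{low} gives
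\[
e^{-\sigma tM_a}\to\mathrm{diag}\big(e^{-td|\xi|^2},0\big).
\]
If $d=\infty$, then \eqref{high} and \eqref{low} give
$|e^{-\sigma tM_a}|\le Ce^{-c\sigma\min(1,a^2)t}\to0$. These matrices are uniformly bounded.
In both cases
\[
\bar J(t)=e^{td\Delta}(\bar I_{00}-I_c)
 +\int_0^te^{(t-t')d\Delta}(\bar\Theta^4-I_c-\bar J)\dd t',
\]
with the convention $e^{td\Delta}=0$ for $d=\infty$. We subtract this from Duhamel's formula
for \eqref{ode}. By dominated convergence and Lemma \ref{L:temp},
\[
\|(J^\e-\bar J)(t)\|\le e_\e(t)+C\int_0^t\|J^\e-\bar J\|\dd t',
\]
where $e_\e$ is uniformly bounded and $e_\e(t)\to0$ for each $t>0$. Gronwall's inequality
yields $J^\e\to\bar J$ in $L^2L^2$. Finally, either $\bar J=0$, or $d<\infty$ and the cutoff
frequency $\sqrt3\,\e\sigma/4$ tends to infinity. In both cases $(J^\e)^\flat\to\bar J$ in
$L^2L^2$.
\end{proof}

Next we show that the sound waves disappear.

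\begin{lemma}\label{L:sound}
$(\pi^\e,\QQ w^\e)\to0$ in $L^2L^4$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(\R^3)$ and $L>0$. Let $\cB_t$ and $\eta_t(L)$ be the objects of
Lemma \ref{L:RAGE} for the frozen coefficient $\bar\tau(t,\cdot)$. The function $\eta_t(L)$ is
bounded uniformly in $t$ and $L$. It is continuous in $t$, by Duhamel's formula.

For $0\le t\le T-\e L$ and $0\le y\le L$, Duhamel's formula and \eqref{Z} give
\[
\|U^\e(t+\e y)-e^{-y\cB_t}U^\e(t)\|
\le C\int_t^{t+\e L}\|Z^\e\|\dd t'+CL\sup_{|t'-t|\le\e L}|\tau^\e(t')-\bar\tau(t)|_\infty .
\]
The integral of the right side with respect to $t$ tends to zero with $\e$. Furthermore,
\[
\int_0^T|\la\pi^\e,\varphi\ra|\dd t
=\int_0^{T-\e L}\frac1L\int_0^L|\la\pi^\e(t+\e y),\varphi\ra|\dd y\dd t+O(\e L).
\]
Lemma \ref{L:RAGE} therefore yields
\[
\limsup_{\e\to0}\int_0^T|\la\pi^\e,\varphi\ra|\dd t\le C\int_0^T\eta_t(L)^{1/2}\dd t .
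\]
The right side tends to zero as $L\to\infty$, by dominated convergence.

Let $B$ be a ball and $\gamma_0>0$. By Rellich's theorem there are finitely many
$\varphi_i\in C_c^\infty(\R^3)$ such that
$\|z\|_{H^1(B)}\le\gamma_0\|z\|_2+\sum_i|\la z,\varphi_i\ra|$ for all $z\in H^2$. Since
$\pi^\e$ is bounded in $L^\infty H^2$, we conclude that $\pi^\e\to0$ in $L^1H^1_{\rm loc}$.

The function $\bar\tau-\tau_c$ tends to zero as $|x|\to\infty$, uniformly in $t$, and
$\tau^\e\to\bar\tau$ uniformly. Hence $(\tau^\e-\tau_c)\nabla\pi^\e\to0$ in $L^1L^2$. This
product is bounded in $L^\infty H^1$, so it also tends to zero in $L^1H^{1/2}$. By \eqref{Z},
\[
(\e\pa_t\pi^\e+2\dv w^\e,\ \e\pa_tw^\e+\tau_c\nabla\pi^\e)
=\e Z^\e-(0,(\tau^\e-\tau_c)\nabla\pi^\e)\to0\quad\text{in }L^1H^{1/2},
\]
and Lemma \ref{L:disp} applies.
\end{proof}

\begin{lemma}\label{L:uniq}
Problem \eqref{limit} has at most one solution on any interval $[0,T]$.
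\end{lemma}

\begin{proof}
For a solution, put $\bar v=\PP\bar u=\bar u-\frac\kappa2\nabla\bar\Theta$ and
$\bar m=\PP(\bar\rho\bar u)+\bar I_1$. Since $\bar\rho\nabla\bar\Theta=-\nabla\log\bar\rho$,
we have
\[
\bar m=\PP(\bar\rho\bar v)+\bar I_1,\quad
\pa_t\bar m+\PP\dv(\bar\rho\bar u\otimes\bar u)=\mu\Delta\bar v,\quad
\pa_t\bar\rho+\bar v\cdot\nabla\bar\rho=\tfrac\kappa2\Delta\log\bar\rho .
\]
Let $\rho_*$, $z$ and $n$ be the differences of $\bar\rho$, $\bar v$ and $\bar m$ for two
solutions. The functions $\bar v$, $\bar\rho^{\pm1}$ and $\nabla\bar\rho$ are bounded. So
Lemma \ref{L:stab} applies with $e=C\|\rho_*\|_1$, and the equation for the density can be
tested with $\rho_*$. We get
\begin{align*}
\ddt\|n\|_{-1}^2+c\|z\|^2&\le C\big(\|n\|_{-1}^2+\|\rho_*\|_1^2\big),\\
\ddt\|\rho_*\|^2+c\|\nabla\rho_*\|^2&\le C\|\rho_*\|^2+C\|z\|\|\rho_*\| .
\end{align*}
Add a large multiple of the second inequality to the first. Young's and Gronwall's
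inequalities give $n=0$ and $\rho_*=0$, and then $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:conv}]
Put $v^\e=\PP u^\e$ and $m^\e=\PP(\rho^\e u^\e+K^\e)$. Adding the second and fifth equations
of \eqref{model} removes the radiative force:
\begin{equation}\label{mom}
\pa_tm^\e+\PP\dv(\rho^\e u^\e\otimes u^\e)=\mu\Delta v^\e .
\end{equation}
By \eqref{dataconv}, $m^\e(0)\to\PP(e^{-\bar\theta_0}\bar u_0+\bar I_{10})$ in $L^2$. By
\eqref{piw} and Lemmas \ref{L:radconv} and \ref{L:sound},
\[
u^\e=v^\e+\tfrac\kappa2\nabla\Theta^\e+u_a^\e,\qquad
u_a^\e=\QQ\big(w^\e-\tfrac16(K^\e)^\flat\big)\to0\quad\text{in }L^2L^4 .
\]
The two terms
\[
\PP(\rho^\e u_a^\e)=\PP\big((\rho^\e-\rho_c)u_a^\e\big),\qquad
\PP(\rho^\e\nabla\Theta^\e)=\PP\big((P^\e-1)\nabla\vartheta^\e\big)
\]
tend to zero in $L^2L^2$; for the first, note that $\rho^\e-\rho_c$ is bounded in
$L^\infty L^4$. Put $\tilde u^\e=v^\e+\frac\kappa2\nabla\bar\Theta$. It is bounded in
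$L^\infty H^2$, and $u^\e-\tilde u^\e\to0$ in $L^2L^4$. Hence
\begin{equation}\label{approx}
m^\e-\PP(\bar\rho v^\e)-\bar I_1\to0,\qquad
\rho^\e u^\e\otimes u^\e-\bar\rho\,\tilde u^\e\otimes\tilde u^\e\to0\qquad\text{in }L^2L^2 .
\end{equation}

Apply Lemma \ref{L:stab} with the density $\bar\rho$, $n=m^\e-m^{\e'}$ and
$z=v^\e-v^{\e'}$. By \eqref{mom} and \eqref{approx}, its hypotheses hold with a function $e$
that tends to zero in $L^2(0,T)$ as $\e,\e'\to0$. By Gronwall's inequality, $m^\e$ is a Cauchy
sequence in $C([0,T];H^{-1})$, and $v^\e$ is a Cauchy sequence in $L^2L^2$. Let $\bar v$ be
the limit of $v^\e$, and put $\bar u=\bar v+\frac\kappa2\nabla\bar\Theta$.

Then $u^\e\to\bar u$ in $L^2L^4$, and $m^\e$ converges to
$\PP(\bar\rho\bar v)+\bar I_1=\PP(\bar\rho\bar u+\bar I_1)$. We can pass to the limit in the
continuity equation and in \eqref{mom}. Thus $(\bar u,\bar\theta)$ solves \eqref{limit}, and
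the uniform bounds give the required regularity.

Lemma \ref{L:temp} gives \eqref{c1}, and \eqref{c2} follows by interpolation. Since
$p^\e=\pi^\e-\frac13(J^\e)^\flat+O(\e)$ in $L^\infty L^4$, we have $p^\e\to\bar p$ in $L^2L^4$.
So all four differences in \eqref{c3} tend to zero in $L^2L^4$. They are bounded in
$L^2H^{s+1}$, and $H^{s+1}$ embeds in the Bessel potential space $H^{s+1/4,4}$.
Interpolation gives \eqref{c3}. By Lemma \ref{L:uniq}, the limit does not depend on the
subsequence, so the whole sequence converges.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

Let $T^*$ be the supremum of the times $T$ for which \eqref{limit} has a solution on
$[0,T]$. By Lemma \ref{L:uniq}, these solutions are restrictions of one maximal solution.

Suppose that $\cM^\e(T)$ is bounded along some sequence $\e\to0$. Theorem \ref{T1}, applied at
the initial time $T$, extends the solutions and their bound to a larger interval that does
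not depend on $\e$. Proposition \ref{P:conv} then gives $T<T^*$. This proves (ii). With
$T=T_0$, it also proves that $T^*>T_0$.

To prove (i), fix $T<T^*$. For $t\le T$ put
\[
\bar\cN(t)=\sup_{[0,t]}\|(-\bar\vartheta,0,\bar\vartheta)\|_{s+3/4}
+\int_0^t\|(\bar p,\bar u)\|_{W^{1,\infty}}^2\dd t' ,
\]
which is finite, and let $N=1+\max\{M_0,T,\bar\cN(T)\}$. Define
\[
T_\e=\sup\{t\in[0,T]:\ \text{the solution exists on }[0,t]\text{ and }\cN^\e(t)\le N\}.
\]
By \eqref{M0}, \eqref{dataconv} and interpolation, $\cN^\e(0)\to\bar\cN(0)<N$. So $T_\e>0$ for
small $\e$. Proposition \ref{P:apriori} and Theorem \ref{T:loc} show that the solution exists
on $[0,T_\e]$, with $\cM^\e(T_\e)\le\Gamma(N)$. By Theorem \ref{T1}, there is $T_1>0$,
depending only on $N$, such that $\cM^\e(T_\e+T_1)$ is bounded for small $\e$.

Suppose that $T_\e<T$ along a sequence $\e\to0$. We may assume that $T_\e\to T'$. Put
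$T''=\min\{T,T'+T_1/2\}$. Then $T_\e<T''\le T_\e+T_1$ for small $\e$, so
Proposition \ref{P:conv} applies on $[0,T'']$. By \eqref{c1}, \eqref{c3}, the convergence
$\e(p^\e,u^\e)\to0$ in $L^\infty H^{s+3/4}$, and the embedding $W^{s,4}\subset W^{1,\infty}$,
we obtain
\[
\cN^\e(T'')\to\bar\cN(T'')<N .
\]
Hence $T_\e\ge T''$ for small $\e$, which is a contradiction.

Therefore $T_\e=T$ and $\cM^\e(T)\le\Gamma(N)$ for all small $\e$.
Proposition \ref{P:conv} now gives \eqref{c1}--\eqref{c3}. \qed

\end{document}
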